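\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\Qpb{\overline{\Q}_p}
\def\fo{\mathfrak{o}}
\def\cA{\mathcal{A}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\ord{\operatorname{ord}}
\def\eps{\varepsilon}
\def\ta{\tilde a}
\def\tz{\tilde z}
\def\tQ{\widetilde Q}
\def\tR{\widetilde R}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[Uniform bounds in the Ailon--Rudnick Theorem]
{On uniform bounds in the Ailon--Rudnick Theorem for $S$-units}
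\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u,v\in\C(T)$ be multiplicatively independent, with $s$ distinct zeros
and poles altogether. We prove that $\deg\gcd(u-1,v-1)=O(s^4)$ with an
absolute constant. Earlier bounds depend either on the degrees of $u$ and
$v$ or on the position of their zeros and poles. For polynomials we obtain
an explicit quadratic bound, which answers a question of Ostafe and also
covers several variables. For monic polynomials over $\Z$ of degree at most
$d$ we obtain the bound $O(d(\log d)^2)$, which is optimal up to the
logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

By a theorem of Bugeaud, Corvaja and Zannier~\cite{BCZ}, the sequence
$\gcd(a^n-1,b^n-1)$ grows subexponentially when the integers $a,b\ge2$ are
multiplicatively independent. For polynomials more is true: Ailon and
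Rudnick~\cite{AR} showed that $\deg\gcd(f^n-1,g^n-1)$ is bounded when
$f,g\in\C[T]$ are multiplicatively independent.

Ostafe~\cite{Ost} extended this in two directions. The first,
\cite[Theorem~1.2]{Ost}, is the estimate
\begin{equation}
\label{eq:Ost}
\deg\gcd\bigl(h_1(f^n),h_2(g^m)\bigr)\le
d_{h_1}d_{h_2}\bigl(11(d_f+d_g)^2\bigr)^{\min(d_f,d_g)},
\end{equation}
where $d_f=\deg f$. The second, \cite[Theorem~1.3]{Ost}, concerns
$S$-units. It shows that $\deg\gcd(u-1,v-1)$ stays bounded when $u$ and $v$
are products of powers of fixed multiplicatively independent polynomials.
It rests on the finiteness theorems of~\cite{BMZ,Mau}, and the bound depends
on the polynomials in an unspecified way. Ostafe asked for a common
extension of the two results to
\begin{equation}
\label{eq:question}
\gcd\bigl(h_1(f_1^{n_1}\cdots f_k^{n_k}),\,
h_2(g_1^{m_1}\cdots g_\ell^{m_\ell})\bigr),
\end{equation}
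and identified the lack of uniformity in the second as the obstacle.

The dependence on the degrees in~\eqref{eq:Ost} can be made quadratic. This
comes from the bound of Beukers and Smyth~\cite{BS} for torsion points on
curves, or from the work of Pakovich and Shparlinski~\cite{PS} on level
curves. In the sharper form due to Orevkov and Pakovich~\cite{OP}, the
system $|u|=|v|=1$ has either infinitely many solutions or at most
$2\deg u\deg v$. For $S$-units, Corvaja and
Zannier~\cite[Corollary~2.3]{CZ} bound $\deg\gcd(u-1,v-1)$ by
$O((\#S\deg u\deg v)^{1/3})$. In the analogous problem for abelian
varieties, Dolce and Zucconi~\cite{DZ} have recently obtained a bound
polylogarithmic in the degree.

All these uniform estimates grow with the exponents
in~\eqref{eq:question}. Here we remove the dependence on the degrees
altogether. Uniformity of this kind is predicted by the Zilber--Pink
conjecture, which we do not use.

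\subsection{Conventions and notation}

The greatest common divisor of two rational functions is that of their
numerators in lowest terms. We call $u,v\in\C(T)^*$ \emph{multiplicatively
independent} if $u^av^b\ne1$ for all nonzero $(a,b)\in\Z^2$, and
\emph{independent modulo constants} if all these products are nonconstant.
The same terms are used in several variables.

We write $s(u,v)$ for the number of points of $\PP^1(\C)$ at which $u$ or
$v$ has a zero or a pole, and put
$$
\cT(u,v)=\{t\in\C~:~u(t)\text{ and }v(t)\text{ are roots of unity}\}.
$$
If $u,v$ are multiplicatively independent and $\cT(u,v)\ne\emptyset$, then
they are independent modulo constants. All constants implied by $O$, $\ll$
and $\gg$ are absolute.

\subsection{Our results: univariate case}

Our main result, proved in Section~\ref{sec:main}, is the following.

\begin{theorem}
\label{thm:main}
Let $u,v\in\C(T)^*$ be multiplicatively independent and let $s=s(u,v)$. Then
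$$
\#\cT(u,v)\ll s^4.
$$
Moreover, there is a nonzero $h\in\C[T]$ with $\deg h\ll s^4$ such that
$\gcd(u^n-1,v^m-1)\mid h$ for all $n,m\ge1$.
\end{theorem}

This bounds the greatest common divisors of~\cite[Theorem~1.3]{Ost}
uniformly, and it allows arbitrary integer exponents
in~\eqref{eq:question}.

\begin{corollary}
\label{cor:units}
The following estimates hold.
\begin{itemize}
\item[\bf i.] Let $f_i,\varphi_i,g_i,\psi_i\in\C[T]$ be finitely many
multiplicatively independent polynomials, with $r$ distinct zeros
altogether. Assume that $\prod f_i$ is coprime to $\prod\varphi_i$ and that
$\prod g_i$ is coprime to $\prod\psi_i$. Then
$$
\deg\gcd\Bigl(\prod f_i^{n_i}-\prod\varphi_i^{\nu_i},\
\prod g_i^{m_i}-\prod\psi_i^{\mu_i}\Bigr)\ll r^4
$$
for all nonnegative exponents for which both differences are nonzero.
\item[\bf ii.] Let $u,v\in\C(T)^*$ be independent modulo constants, and let
$h_1,h_2\in\C[T]$ be nonzero polynomials, not both vanishing at $0$. Then
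$$
\deg\gcd\bigl(h_1(u),h_2(v)\bigr)\ll d_{h_1}d_{h_2}\,s(u,v)^4.
$$
\end{itemize}
\end{corollary}

The condition at $0$ is necessary, here and in~\eqref{eq:Ost}: take
$h_1=h_2=T$ and high powers of two polynomials with a common zero.

The complex absolute value alone cannot give Theorem~\ref{thm:main}, since
$|u|=|v|=1$ holds along a whole circle when $u,v$ are quotients of Blaschke
products. We work $3$-adically instead. The use of arithmetic derivatives
and $p$-adic integrals to count torsion points goes back to
Buium~\cite{Bui} and Coleman~\cite{Col}; see also Dogra and
Pandit~\cite{DP}. Those arguments use a prime of good reduction, whose size
cannot be bounded in terms of $s$. To keep the prime fixed, we cut the line
into discs and annuli, as Stoll~\cite{Sto} and Katz, Rabinoff and
Zureick-Brown~\cite{KRZ} do, and we use a logarithmic derivative built from
Fontaine's period ring, which allows arbitrary ramification.

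For polynomials, the level curves of~\cite{PS} can be combined with
Khovanskii's method of repeated applications of Rolle's theorem~\cite{Kho}
(compare also~\cite{GNS}). In Section~\ref{sec:poly} this gives a smaller
exponent.

\begin{theorem}
\label{thm:poly}
Let $f,g\in\C[T]$ be independent modulo constants, and let $r$ be the number
of distinct zeros of $fg$. Then $\#\cT(f,g)\le6r^2$, and for all nonzero
$h_1,h_2\in\C[T]$, not both vanishing at $0$,
$$
\deg\gcd\bigl(h_1(f),h_2(g)\bigr)\le6\,d_{h_1}d_{h_2}\,r^2.
$$
\end{theorem}

Since $r$ does not see multiplicities, this applies directly to the
expressions in~\eqref{eq:Ost} and~\eqref{eq:question}. When $fg$ is
squarefree, the bound of~\cite{OP} is the smaller one.

No bound can be better than linear. Indeed, for $f=T^d$ and $g=1-T^d$,
\begin{equation}
\label{eq:example}
\gcd(f^6-1,g^6-1)=T^{2d}-T^d+1.
\end{equation}
We do not reach a linear bound in general. For polynomials over $\Z$ we
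come close to one in Section~\ref{sec:int}.

\begin{theorem}
\label{thm:int}
Let $f,g\in\Z[T]$ be multiplicatively independent, of degree at most $d$,
where $d\ge2$. Let $c$ be the leading coefficient of $f$. Then for all
$n,m\ge1$,
$$
\deg\gcd(f^n-1,g^m-1)\ll d\,\log d\,\log(|c|d).
$$
\end{theorem}

\subsection{Our results: multivariate case}

The bound of~\cite[Theorem~1.4]{Ost} is doubly exponential in the number of
variables. Theorem~\ref{thm:poly} gives one in which this number does not
appear.

\begin{corollary}
\label{cor:multi}
Let $F,G\in\C[X_1,\ldots,X_\ell]$ be independent modulo constants, and let
$r$ be the total degree of the product of the distinct irreducible factors
of $FG$. Then, for $h_1,h_2$ as in Theorem~\ref{thm:poly},
$$
\deg\gcd\bigl(h_1(F),h_2(G)\bigr)\le6\,d_{h_1}d_{h_2}\,r^2.
$$
\end{corollary}

\section{Preliminaries}

\subsection{Multiplicities of zeros}

Multiplicities cost only an additive term.

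\begin{lemma}
\label{lem:mult}
Let $u,v\in\C(T)$ be nonconstant and let $s=s(u,v)$.
\begin{itemize}
\item[\bf i.] If $\cT(u,v)$ is finite, then all $\gcd(u^n-1,v^m-1)$,
$n,m\ge1$, divide one nonzero polynomial of degree at most
$\#\cT(u,v)+s-2$.
\item[\bf ii.] Suppose that the system $u=\alpha$, $v=\beta$ has at most $N$
solutions for each $(\alpha,\beta)\ne(0,0)$. Then, for $h_1,h_2$ as in
Theorem~\ref{thm:poly},
$$
\deg\gcd\bigl(h_1(u),h_2(v)\bigr)\le d_{h_1}d_{h_2}(N+s-2).
$$
\end{itemize}
\end{lemma}

\begin{proof}
The form $du/u$ has at most $s$ poles, all simple, and so at most $s-2$
zeros. For $\alpha\ne0$ we have
$\ord_t(u^n-\alpha)\le1+\ord_t(du/u)$ at each zero $t$ of $u^n-\alpha$.
This gives Part~{\bf i}. By symmetry it also gives
$\deg\gcd(u-\alpha,v-\beta)\le N+s-2$ for $(\alpha,\beta)\ne(0,0)$, and
Part~{\bf ii} follows on factoring $h_1$ and $h_2$.
\end{proof}

\subsection{Zeros of $p$-adic analytic functions}
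\label{sec:padic}

From here to the end of Section~\ref{sec:main} we take $p=3$ and identify
the fields $\C$ and $\Qpb$. We write $|\cdot|$ for the absolute value of
$\C_p$ with $|p|=1/p$, and $\fo$ for its valuation ring. The closed disc
with centre $b$ and radius $\rho$ is $\Delta(b,\rho)$. For a polynomial
$G$, we let $|G|$ be the largest absolute value of a coefficient. We refer
to~\cite{FvdP} for basic facts on rigid analytic functions.

\begin{lemma}
\label{lem:annulus}
Let $u\in\C_p(z)$ be nonconstant, with at most $s$ distinct zeros and poles.
Suppose that on the annulus $\rho_1<|z-b|<\rho_2$, where
$0\le\rho_1<\rho_2\le\infty$, it has no zero or pole and $|u|$ is constant.
Then $u(t)$ is a root of unity for only $O(s^2)$ points $t$ with
$p^{1/s}\rho_1\le|t-b|\le p^{-1/s}\rho_2$.
\end{lemma}

\begin{proof}
We may ignore $t=b$. Fix one such point $t_0$. On the annulus we have
$|u/u(t_0)-1|<1$, and the points in question are zeros of
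$$
\ell=\log\bigl(u/u(t_0)\bigr)=\sum_{j\in\Z}b_j(z-b)^j.
$$
Write $|\ell|_\rho=\max_j|b_j|\rho^j$, and likewise for other Laurent series.
Let $p^{1/s}\rho_1\le\rho\le p^{-1/s}\rho_2$, and suppose that the maximum is
attained at $j=\pm n$ with $n\ge1$. Put $\rho'=p^{\pm1/s}\rho$, with the same
sign. The function $\omega=(z-b)\ell'$ is a quotient of polynomials of degree
at most $s$. Hence (passing to the limit if $\rho'$ is an endpoint)
$$
|jb_j|\rho'^{\,j}\le|\omega|_{\rho'}\le p|\omega|_\rho\le p|b_j|\rho^j.
$$
Thus $p^{n/s}\le pn$, and so $n\ll s^2$. The number of zeros of $\ell$ on a
closed annulus is the difference of two maximising indices.
\end{proof}

For the rest of this section, $a_1,\ldots,a_s\in\Qpb$ are distinct, with
$s\ge3$ and $|a_i|\le1$. We put $Q=\prod_i(z-a_i)$ and
\begin{align*}
V_0&=\{z\in\C_p~:~|z|\le1,\ |z-a_i|\ge p^{-1/s}\text{ for all }i\},\\
V&=\{z\in\C_p~:~p^{-2}\le|Q(z)|\le p^2\}.
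\end{align*}
On $V_0$ we have $1/p\le|Q(z)|\le1$, and on $V$ we have $|z|^s\le p^2$. The
set $V$ is a closed disc with finitely many open discs removed, and so is a
connected affinoid.

\begin{corollary}
\label{cor:small}
Let $u$ be nonconstant, with zeros and poles among the $a_i$, and let
$G\in\C_p[z]$ be nonzero, of degree at most $2s$. There are $O(s^3)$ points
$t\in V_0$ such that $u(t)$ is a root of unity and $|G(t)|\le p^{-4}|G|$.
\end{corollary}

\begin{proof}
The ratio $|G(t)|/|G|$ is the product of $|t-b|$ over the roots $b\in\fo$ of
$G$. So $|t-b|\le p^{-2/s}$ for some root $b$. The disc $|z-b|<p^{-1/s}$ then
contains no $a_i$, and Lemma~\ref{lem:annulus} applies with $\rho_1=0$.
\end{proof}

\begin{lemma}
\label{lem:jensen}
Let $H$ be analytic on $V$, and let $z_1$ satisfy $|Q(z_1)|=1$ and
$H(z_1)\ne0$. Counted with multiplicity, $H$ has at most
$2s\log_p(\sup_V|H|/|H(z_1)|)$ zeros in $V_0$.
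\end{lemma}

\begin{proof}
The norm $N(y)=\prod_{Q(z)=y}H(z)$ is analytic for $p^{-2}\le|y|\le p^2$ and
is bounded by $\sup_V|H|^s$. The maximum of $|H(z)|$ on $|Q(z)|=1$ is attained
everywhere outside finitely many residue classes, so $|N|_1\ge|H(z_1)|^s$.
The function $\log_p|N|_\rho$ is convex in $\log_p\rho$, and its slope
increases by one for each zero. Hence the number of zeros of $N$ with
$1/p\le|y|\le1$ is at most
$\log_p|N|_{p^2}+\log_p|N|_{p^{-2}}-2\log_p|N|_1$.
\end{proof}

\subsection{An arithmetic logarithmic derivative}
\label{sec:D}

We need the following standard facts. Let $\cR$ be a $p$-adically complete
$\fo$-algebra without $p$-torsion such that $y\mapsto y^p$ is a bijection
$\cR/p^{1/p}\to\cR/p$. Let $\cR^\flat$ be its tilt, whose elements are the
compatible sequences $y^\flat=(y,y^{1/p},\ldots)$. Fontaine's homomorphism
$$
\theta:\mathrm W(\cR^\flat)\to\cR,\qquad[y^\flat]\mapsto y,
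$$
from the ring of Witt vectors is surjective, and its kernel is generated by
the nonzerodivisor $\xi=p-[p^\flat]$; see~\cite[Lemma~3.10 and
Remark~3.11]{BMS}. Thus
$$
B(\cR)=\mathrm W(\cR^\flat)[1/p]/(\xi^2)
$$
is a $\Q_p$-algebra, functorial in $\cR$. The kernel of
$\theta:B(\cR)\to\cR[1/p]$ has square zero and is a free $\cR[1/p]$-module
with basis $\xi$. Another basis is
$$
\eps=[\zeta]-1,\qquad\zeta=(1,\zeta_p,\zeta_{p^2},\ldots),
$$
where the $\zeta_{p^n}$ are compatible primitive roots of
unity~\cite[Section~1.5]{Fon}. We have $[\zeta^a]=1+a\eps$ for $a\in\Z_p$.
Since $[p^\flat]$ is a unit of $B(\cR)$, the multiplicative symbol
$[y^\flat]$ extends to compatible sequences in $\cR[1/p]$.

Put $B=B(\fo)$. A \emph{lift} of $x\in\C_p$ is an element of
$\theta^{-1}(x)\subset B$. By Hensel's lemma, the inclusion
$\Qpb\subset\C_p$ lifts uniquely to an embedding of $\Q_p$-algebras
$\Qpb\subset B$. In particular, we regard the $a_i$ as elements of $B$.

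Write $b\in B$ as $[x^\flat]+y\xi/p$ with $x,y\in\C_p$, and set
$$
\|b\|=\max(|x|,|y|).
$$
Let $B^\circ$ be the sum of $\fo\,\xi/p$ and the image of
$\mathrm W(\fo^\flat)$. This is a $p$-adically complete subring of $B$, and
for $w\in\C_p^*$ we have $\|b\|\le|w|$ if and only if
$b\in[w^\flat]B^\circ$. Also $p/[p^\flat]$ is a unit of $B^\circ$. Hence
$\|\cdot\|$ does not depend on the choice of $x^\flat$, and it makes $B$ an
ultrametric Banach $\Q_p$-algebra. If $\|b\|=|\theta(b)|\ne0$, then
$\|b^{-1}\|=\|b\|^{-1}$. We stress that there is no control on $\|a_i\|$.

For $b\in B^*$ write
$$
b=[\theta(b)^\flat]\,\bigl(1+\eps D(b)\bigr).
$$
Another choice of $\theta(b)^\flat$ changes $D(b)$ by an element of $\Z_p$.
So we obtain a homomorphism
$$
D:B^*\to\C_p/\Q_p.
$$
It vanishes on roots of unity, because its target is a $\Q_p$-vector space.
We give this space the quotient norm. By definition,
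\begin{equation}
\label{eq:D}
\begin{gathered}
D(b+\eps y)=D(b)+y/\theta(b),\\
|D(b)|\ll1\quad\text{if}\quad\|b\|=|\theta(b)|.
\end{gathered}
\end{equation}

\begin{lemma}
\label{lem:E}
There is a $\Q_p$-linear map $E:B\to\C_p/\Q_p$ such that $|E(b)|\ll\|b\|$,
$E(\eps y)=y$, and $E(\log b)=D(b)$ whenever $|\theta(b)-1|<1$.
\end{lemma}

\begin{proof}
Put $E(b)=p^{-k}D(\exp(p^kb))$ for any $k\in\Z$ with $\|p^kb\|\le1/p$. This
is independent of $k$ and additive, and $E(\eps y)=y$. For $b\ne0$, taking
$k$ minimal and using~\eqref{eq:D} gives $|E(b)|\ll\|b\|$. So $E$ is
continuous, and hence $\Q_p$-linear. If $b-1=[x^\flat]+\eps y$ with $|x|<1$,
then $(b-1)^n=[x^\flat]^n+\eps nyx^{n-1}$ tends to $0$ geometrically. Thus
$\log b$ converges, and $\exp(p^k\log b)=b^{p^k}$ for large $k$.
\end{proof}

\subsection{Approximation by rational functions}

For $\mathbf n=(n_1,\ldots,n_s)\in\Q_p^s$ we define the polynomial
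$P_{\mathbf n}$, of degree less than $s$, by
$$
\frac{P_{\mathbf n}}{Q}=\sum_{i=1}^s\frac{n_i}{z-a_i}.
$$
The point of the next lemma is that the $|n_i|$ may be arbitrarily large.

\begin{lemma}
\label{lem:approx}
Suppose that $\sum_in_i=0$ and $|P_{\mathbf n}|\le1$. There is $R\in\C_p[z]$
of degree less than $s$ such that
$$
\sum_{i=1}^sn_iD(\tz-a_i)=\frac{R(z)}{Q(z)}+O(s)\qquad\text{in }\C_p/\Q_p
$$
for every $z\in V$ and every lift $\tz$ of $z$ with $\|\tz\|\le p$.
\end{lemma}

\begin{proof}
Starting from the lift $0$ of $0$, we lift $a_1,\ldots,a_s,z$ in this order.
A point $y$ is lifted to $\tilde y_0+[(y-y_0)^\flat]$, where $y_0$ is a
nearest point already lifted. The resulting lifts $0,\ta_i,\tz$ have the same
mutual distances as $0,a_i,z$, and the $\ta_i$ do not depend on $z$.
By~\eqref{eq:D}, passing to another lift of $z$ of norm at most $p$ changes
our sum by $O(1)$. Also $D(\tz-a_i)=D(\tz-\ta_i)+e_i/(z-a_i)$, where
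$\ta_i-a_i=\eps e_i$. So it suffices to treat $\sum_in_iD(\tz-\ta_i)$ for the
lifts just chosen.

Put $\tQ(Z)=\prod_i(Z-\ta_i)$ and
$$
I(Z,Y)=\int_0^Y\frac{\tQ(Z)-\tQ(y)}{Z-y}\,dy\in B[Z,Y].
$$
This polynomial has degree less than $s$ in $Z$, and its coefficients have
norm at most $s$. As $\|\tQ(\tz)^{-1}\|\le p^2$, we have
\begin{equation}
\label{eq:J}
J_i:=D(\tz-\ta_i)+E\bigl(I(\tz,\ta_i)/\tQ(\tz)\bigr)=O(s).
\end{equation}
We claim that $\sum_in_iJ_i=O(s)$ as well.

For $k\ge2$, let $k'$ be the least index $j<k$ which minimises $|a_k-a_j|$.
Put
$$
\rho_k=|a_k-a_{k'}|,\qquad q_k=\prod_i\max(\rho_k,|a_k-a_i|),\qquad
m_k=\sum_{|a_i-a_k|<\rho_k}n_i.
$$
In the tree in which $k'$ is the parent of $k$, the descendants of $k$
(including $k$) are exactly the $i$ with $|a_i-a_k|<\rho_k$. Indeed, $a_k$ is
the first point of this open disc, so every other point of the disc has its
parent there. A point outside the disc is at least as close to $a_{k'}$ as to
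the disc, so its parent lies outside. Since $\sum_in_i=0$, it follows that
$$
\sum_in_iJ_i=\sum_{k\ge2}m_k(J_k-J_{k'}).
$$
Now $m_k$ is the coefficient of $(Z-a_k)^{-1}$ in the Laurent expansion of
$P_{\mathbf n}/Q$ just inside the circle $|Z-a_k|=\rho_k$. Hence
$|m_k|\le1/q_k$, and the claim will follow from
\begin{equation}
\label{eq:JJ}
J_k-J_{k'}=O(sq_k).
\end{equation}

If $\rho_k>p^{-1/s}|z-a_k|$, then $q_k\ge|Q(z)|/p\ge p^{-3}$,
and~\eqref{eq:JJ} follows from~\eqref{eq:J}. Otherwise put
$b=\ta_{k'}-\ta_k$ and $\beta=b/(\tz-\ta_k)$, so that $\|\beta\|\le p^{-1/s}$.
Substituting $y=\ta_k+bY$ and integrating term by term, we get
$$
\log\frac{\tz-\ta_k}{\tz-\ta_{k'}}
+\frac{I(\tz,\ta_k)-I(\tz,\ta_{k'})}{\tQ(\tz)}
=\frac1{\tQ(\tz)}\int_0^1\frac{\beta\,\tQ(\ta_k+bY)}{1-\beta Y}\,dY.
$$
The polynomial $\tQ(\ta_k+bY)$ has degree $s$ and coefficients of norm at
most $q_k$. So the coefficient of $Y^l$ in the integrand has norm at most
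$q_kp^{1-l/s}$, and the integral has norm at most
$q_k\max_l(l+1)p^{1-l/s}\ll sq_k$. Applying $E$ gives~\eqref{eq:JJ}, and the
claim is proved.

Finally, let $\tR(Z)=\sum_in_iI(Z,\ta_i)$. The expansion of $P_{\mathbf n}/Q$
at infinity shows that $|\sum_in_ia_i^j|\le1$ for all $j\ge0$. So
$|\theta(\tR)|\le s$. We can therefore write $\tR=\tR_0+\eps R_1$, where the
coefficients of $\tR_0$ have norm at most $s$, $R_1\in\C_p[Z]$, and both
degrees are less than $s$. Then
$E(\tR(\tz)/\tQ(\tz))=R_1(z)/Q(z)+O(s)$. By the claim,
$\sum_in_iD(\tz-\ta_i)=-R_1(z)/Q(z)+O(s)$.
\end{proof}

\subsection{The logarithmic derivative as a multivalued function}
\label{sec:multi}

Let $U$ be either $V$ or a closed disc in $V$ with radius in $p^{\Z}$. The
ring $\cO(U)$ of analytic functions on $U$ is a principal ideal domain. Fix
an algebraic closure of its fraction field, with Galois group $\Gamma_U$.
Let $\cR_0$ be the integral closure there of the ring of functions bounded by
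$1$, and let $\cR$ be the $p$-adic completion of $\cR_0$. Since $\cR_0$ is
integrally closed and contains $p$-th roots of all its elements, $\cR$
satisfies the assumptions of Section~\ref{sec:D}.

By a \emph{place} we mean an $\fo$-algebra homomorphism $x:\cR\to\fo$. We
regard the elements of $\cR[1/p]$ as bounded functions on the set of places.
Each place lies over a point $z(x)\in U$. The ring $\cR_0[1/p]$ is integral
over $\cO(U)$. So every maximal ideal of a finite $\cO(U)$-subalgebra of it,
and in particular every point of $U$, comes from a place.

\begin{lemma}
\label{lem:conn}
Let $F_1,\ldots,F_n\in\cR[1/p]$ and $\eta\in p^{\Z}$. Suppose that at each
place $x$ exactly one index $i$ satisfies $|F_i(x)|\le\eta$. Then this index
does not depend on $x$.
\end{lemma}

\begin{proof}
After approximating within $\eta$, we may assume that $F_i\in\cR_0[1/p]$.
The ring $\cO(U)[F_1,\ldots,F_n]$ is then an affinoid algebra and a domain.
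Its spectrum is the disjoint union of the affinoid subdomains
$|F_i|\le\eta$. If two of them were nonempty, Tate's acyclicity theorem would
give a nontrivial idempotent.
\end{proof}

Choose sequences $z^\flat$ and $(z-a_i)^\flat$ in $\cR_0[1/p]$. We define
$D_i\in\cR[1/p]$ by the identity
$$
[z^\flat]-a_i=[(z-a_i)^\flat]\,(1+\eps D_i)
$$
in $B(\cR)$. By functoriality, $D_i(x)$ represents $D(\tz-a_i)$, where
$\tz=[z^\flat(x)]$ is a lift of $z(x)$ of norm at most $p$. An element
$\sigma\in\Gamma_U$ multiplies $z^\flat$ by $\zeta^{\chi_0(\sigma)}$ and
$(z-a_i)^\flat$ by $\zeta^{\chi_i(\sigma)}$, with exponents in $\Z_p$. Hence
\begin{equation}
\label{eq:sigmaD}
\sigma D_i=D_i-\chi_i(\sigma)+\chi_0(\sigma)\frac z{z-a_i}.
\end{equation}

\section{Proofs of Main Results}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

We first prove a local statement, in the notation of
Section~\ref{sec:padic}.

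\begin{prop}
\label{prop:local}
Let $u,v\in\Qpb(z)$ be independent modulo constants, with all their zeros and
poles in $\PP^1$ among $a_1,\ldots,a_s$. Then $\cT_0=\cT(u,v)\cap V_0$ has
$O(s^3)$ elements.
\end{prop}

\begin{proof}
We divide the argument into six steps.

\step{Step 1: a function vanishing on $\cT_0$.}
The vectors $(\ord_{a_i}u)_i$ and $(\ord_{a_i}v)_i$ span a plane
$\Lambda\subset\Q_p^s$, on which $\sum_in_i=0$. Choose a $\Z_p$-basis
$\mathbf n_1,\mathbf n_2$ of the lattice
$\{\mathbf n\in\Lambda:|P_{\mathbf n}|\le1\}$, and write
$P_j=P_{\mathbf n_j}$. For $\gamma\in\Q_p^2$ put
$P_\gamma=\gamma_1P_1+\gamma_2P_2$ and $|\gamma|=\max_j|\gamma_j|$. Then
\begin{equation}
\label{eq:Pgamma}
|\gamma|/p<|P_\gamma|\le|\gamma|\qquad(\gamma\ne0).
\end{equation}

For $t\in\cT_0\subset\Qpb\subset B$ we have $D(u(t))=D(v(t))=0$. By
linearity, $\sum_in_iD(t-a_i)$ is independent of $t\in\cT_0$ for each
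$\mathbf n\in\Lambda$. So there are $c_1,c_2\in\C_p$ such that
$$
A_j(\tz)=\sum_in_{j,i}D(\tz-a_i)-c_j\in\C_p/\Q_p
$$
vanishes at $\tz=t$ for all $t\in\cT_0$. For $z\in V$ with lift $\tz$,
consider
\begin{equation}
\label{eq:det}
P_1(z)A_2(\tz)-P_2(z)A_1(\tz)\in\C_p/\Lambda(z),
\end{equation}
where $\Lambda(z)=\{P_\gamma(z):\gamma\in\Q_p^2\}$. Adding $\eps y$ to $\tz$
adds $yP_j(z)/Q(z)$ to $A_j(\tz)$. Hence~\eqref{eq:det} depends only on $z$.
We denote its quotient norm by $\delta(z)$. Thus $\delta=0$ on $\cT_0$.

For $U$ as in Section~\ref{sec:multi}, put
$$
\cA_j=\sum_in_{j,i}D_i-c_j,\qquad\cW=P_1\cA_2-P_2\cA_1,\qquad
\psi_j=\sum_in_{j,i}\chi_i.
$$
Then $\delta(z)=\min_\gamma|\cW(x)+P_\gamma(z)|$ for any place $x$ over $z$.
By~\eqref{eq:sigmaD},
\begin{equation}
\label{eq:sigmaW}
\begin{split}
\sigma\cA_j&=\cA_j-\psi_j(\sigma)+\chi_0(\sigma)zP_j/Q,\\
\sigma\cW&=\cW-\psi_2(\sigma)P_1+\psi_1(\sigma)P_2.
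\end{split}
\end{equation}

\step{Step 2: regular points.}
Call $z_0\in V_0$ \emph{regular} if $|P_\gamma(z_0)|>p^{-5}|\gamma|$ for all
$\gamma\ne0$. It suffices to test $O(1)$ vectors with $|\gamma|=1$, one from
each class modulo $p^5$. By~\eqref{eq:Pgamma} and Corollary~\ref{cor:small},
all but $O(s^3)$ points of $\cT_0$ are regular. Also, outside finitely many
residue classes, all points $z_0\in\fo$ are regular and satisfy
$|Q(z_0)|=1$.

For regular $z_0$ put $\Delta_{z_0}=\Delta(z_0,p^{-9})\subset V_0$. On this
disc,
\begin{equation}
\label{eq:const}
|P_\gamma(z)-P_\gamma(z_0)|<|P_\gamma(z_0)|\qquad(\gamma\ne0).
\end{equation}
So $|P_\gamma(z)|$ is constant there, and all points of the disc are regular.

\step{Step 3: the rational part of the determinant.}
Lemma~\ref{lem:approx} gives polynomials $R_j$ of degree at most $s$ with
\begin{equation}
\label{eq:AR}
A_j(\tz)=R_j(z)/Q(z)+O(s)\qquad(z\in V,\ \|\tz\|\le p).
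\end{equation}
Put $G=P_1R_2-P_2R_1$. After adding $\Q_p$-multiples of $Q$ to the $R_j$, we
may assume that $|G+QP_\gamma|\ge|G|$ for all $\gamma$.

Let $t\in\cT_0$ be regular. We evaluate~\eqref{eq:det} with the lift
$[t^\flat]$. Since $\delta(t)=0$, there is $\gamma$ with
$|G(t)+Q(t)P_\gamma(t)|\le C_1s$, where $C_1$ is absolute. Suppose that
$|G|\ge p^4C_1s$. Then $|\gamma|\le p^6|G|$ by regularity. So $\gamma$ is
within $p^{-4}|G|$ of one of $O(1)$ vectors $\gamma'$ that do not depend on
$t$, and
$$
|(G+QP_{\gamma'})(t)|\le p^{-4}|G|\le p^{-4}|G+QP_{\gamma'}|.
$$
In this case Corollary~\ref{cor:small} completes the proof. From now on we
assume that $|G|\ll s$.

\step{Step 4: if $z_0$ is regular, then $\delta(z)>p^{-19}$ for some
$z\in\Delta_{z_0}$.}
Suppose not, and take $U=\Delta_{z_0}$. By~\eqref{eq:const}, at each place
$x$ the vectors $\gamma$ with $|(\cW+P_\gamma)(x)|\le p^{-19}$ form a coset of
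the fixed lattice $\{\gamma:|P_\gamma(z_0)|\le p^{-19}\}$. Only finitely many
cosets occur, since $\cW$ is bounded. By Lemma~\ref{lem:conn}, a single
$\gamma$ works at all places. Comparing the places $x$ and $x\circ\sigma$,
and using~\eqref{eq:sigmaW} and regularity, we get
$|\psi_1(\sigma)|\le p^{-14}$ for all $\sigma\in\Gamma_U$.

Choose $k\ge0$ with $p^k\mathbf n_1\in\Z_p^s$, and integers
$m_i\equiv p^kn_{1,i}\pmod{p^{k+14}}$. Then
$\sum_im_i\chi_i(\sigma)\equiv0\pmod{p^{k+14}}$ for all $\sigma$. Hence
$$
w=\prod_i(z-a_i)^{m_i/p^{k+14}}
$$
is fixed by $\Gamma_U$, and so is a unit of $\cO(U)$. Therefore
$|w'/w|\le p^9$ on $U$. But $p^{14}w'/w$ differs from $P_1/Q$ by at most
$p^{-13}$ on $U$. So $|P_1(z_0)|\le p^{-5}$, a contradiction.

\step{Step 5: the neighbourhood of a regular point $t\in\cT_0$.}
On $\Delta_t$ consider
$$
\ell_j(z)=\sum_in_{j,i}\log\frac{z-a_i}{t-a_i}=\sum_{k\ge1}b_{j,k}(z-t)^k,
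\qquad b_{j,k}\in\Qpb.
$$
The derivative $\ell_j'=P_j/Q$ is bounded by $p$ for $|z-t|<1/p$, so
$|b_{j,k}|\le kp^k$. Also $|b_{1,1}|>p^{-5}$. Hence $t$ is the only zero of
$\ell_1$ in $\Delta_t$. On the other hand, $\ell_1$ is a linear combination
of $\log(u/u(t))$ and $\log(v/v(t))$, and so it vanishes on
$\cT_0\cap\Delta_t$. Thus the discs $\Delta_t$, for regular $t\in\cT_0$, are
pairwise disjoint.

In $B$ write $b_{j,k}=[b_{j,k}^\flat]+\eps e_{j,k}$. For $z\in\Delta_t$ we use
the lift $\tz=t+y$ with $y=[(z-t)^\flat]$. By Lemma~\ref{lem:E},
$$
A_j(\tz)=E\Bigl(\sum_{k\ge1}b_{j,k}y^k\Bigr)
=\sum_{k\ge1}e_{j,k}(z-t)^k+O(|z-t|).
$$
The last series converges because both $\sum b_{j,k}y^k$ and
$\sum[b_{j,k}^\flat]y^k$ do. So there are an analytic function $F$ on
$\Delta_t$ with $F(t)=0$ and an absolute constant $C_2$ such
that~\eqref{eq:det} differs from $F(z)$ by at most $C_2|z-t|$. Put
$M=\max_{\Delta_t}|F|$. Then
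\begin{equation}
\label{eq:schwarz}
\delta(z)\ll\max(M,1)\,|z-t|\qquad(z\in\Delta_t).
\end{equation}

Suppose that $M>C_2$. The function $F$ maps $\Delta_t$ onto $\Delta(0,M)$,
which consists of infinitely many open discs of radius $M$. The compact set
$\Lambda(t)\cap\Delta(0,M)$ meets only finitely many of them. So some value
$F(z)$ is at distance $M$ from $\Lambda(t)$. By~\eqref{eq:const} it is also at
distance $M$ from $\Lambda(z)$, and then $\delta(z)=M$.

Together with Step~4, this shows that for every value of $M$ there is
$z_t\in\Delta_t$ with $\delta(z_t)>p^{-19}$ and $\delta(z_t)\gg M$.
By~\eqref{eq:schwarz}, there is an absolute constant $\rho_0\in(0,p^{-9})$
such that
\begin{equation}
\label{eq:drop}
\max\bigl(\delta(z),p^{-20}\bigr)\le\delta(z_t)/p
\qquad\text{for }|z-t|\le\rho_0.
\end{equation}

\step{Step 6: an auxiliary function.}
Now take $U=V$. By~\eqref{eq:AR}, all values of the bounded function
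$\cA_j-R_j/Q$ lie within $\eta$ of $\Q_p$, for some $\eta\in p^{\Z}$ with
$\eta\ll s$. By Lemma~\ref{lem:conn}, they lie within $\eta$ of a single
element of $\Q_p$, which we absorb into $c_j$. Thus $\cA_j=R_j/Q+O(s)$ at all
places. Hence $\cW=G/Q+O(s)=O(s)$, and $\psi_j(\sigma)=O(s)$
by~\eqref{eq:sigmaW}. Choose $k\ge0$ with $p^k\ll s$ such that
$$
|\cW(x)|\le p^{k-5},\qquad|\psi_j(\sigma)|\le p^k
$$
for all $x$, $\sigma$ and $j$. Put $L=p^{-k}\Z_p^2$, and let $\Sigma\ni0$ be a
set of representatives of $L/p^{20}\Z_p^2$. Then $\#\Sigma\ll s^2$.

Choose $w\in\cR_0[1/p]$ with $w-\cW\in p^{20}\cR$. Let $w_1,\ldots,w_m$ be
its conjugates under $\Gamma_V$, and put
$$
H=\prod_{i=1}^m\prod_{\gamma\in\Sigma}(w_i+P_\gamma).
$$
This is invariant and integral over $\cO(V)$, so $H\in\cO(V)$.
By~\eqref{eq:sigmaW}, each $w_i$ is congruent modulo $p^{20}\cR$ to
$\cW+P_\gamma$ for some $\gamma\in L$. In particular,
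$\log_p\sup_V|H|\le(k+2)m\,\#\Sigma$.

Let $x$ be a place over a regular point $z$, and choose $\gamma_0$ with
$\delta(z)=|\cW(x)+P_{\gamma_0}(z)|$. Then $|P_{\gamma_0}(z)|\le|\cW(x)|$, so
$\gamma_0\in L$. By minimality,
$$
|\cW(x)+P_{\gamma_0+\gamma}(z)|=\max\bigl(\delta(z),|P_\gamma(z)|\bigr)
$$
for all $\gamma$. Translations by $L$ permute $L/p^{20}\Z_p^2$. Therefore
\begin{equation}
\label{eq:H}
|H(z)|\le\prod_{\gamma\in\Sigma}
\max\bigl(\delta(z),|P_\gamma(z)|,p^{-20}\bigr)^m,
\end{equation}
with equality if $\delta(z)>p^{-20}$.

By Steps~2 and~4 there is a regular point $z_1$ with $|Q(z_1)|=1$ and
$\delta(z_1)>p^{-19}$. For $0\le i\le k+20$, the proportion of
$\gamma\in\Sigma$ with $|\gamma|\le p^{k-i}$ is $p^{-2i}$. So equality
in~\eqref{eq:H} and regularity give
$\log_p|H(z_1)|\ge(k-O(1))m\,\#\Sigma$. By Lemma~\ref{lem:jensen}, the number
of zeros of $H$ in $V_0$ is $O(sm\,\#\Sigma)=O(s^3m)$.

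Now let $t\in\cT_0$ be regular and $|z-t|\le\rho_0$. We compare~\eqref{eq:H}
at $z$ and at $z_t$. By~\eqref{eq:const} and~\eqref{eq:drop}, no factor is
larger at $z$, and the factor with $\gamma=0$ is at least $p^m$ times
smaller. Hence
$$
\max_{\Delta_t}|H|\ge p^m\max_{\Delta(t,\rho_0)}|H|.
$$
If $H$ has $n$ zeros in $\Delta_t$, then the ratio of these two maxima is at
most $(p^{-9}/\rho_0)^n$. So $n\gg m$. The discs $\Delta_t$ are disjoint, and
therefore there are $O(s^3)$ regular points in $\cT_0$.
\end{proof}

We can now prove Theorem~\ref{thm:main}. We may assume that $\cT=\cT(u,v)$
is nonempty. Then $u,v$ are independent modulo constants and $s\ge3$. By
Lemma~\ref{lem:mult}, it suffices to bound $\#\cT$. After a M\"obius
transformation, which changes $\#\cT$ by at most one, the set $S$ of zeros
and poles lies in $\Qpb$.

The closed discs meeting $S$ form a tree under inclusion. Its branch points
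are the discs $\Delta(a,|a-a'|)$ with distinct $a,a'\in S$, and there are
fewer than $s$ of them. The other discs of positive radius form fewer than
$2s$ edges $\{\Delta(b,\rho):\rho_1<\rho<\rho_2\}$ with $b\in S$. Here the
annulus $\rho_1<|z-b|<\rho_2$ avoids $S$, and $\Delta(b,\rho_i)$ is a branch
point unless $\rho_i$ is $0$ or $\infty$.

For $t\in\cT$, let $\Delta(t)$ be the smallest closed disc about $t$ which
meets $S$. If it lies on an edge, then $t$ lies in the corresponding annulus.
On that annulus $|u|=c|z-b|^n$ for some $c>0$ and $n\in\Z$. If $n\ne0$, the
condition $|u(t)|=1$ determines $\Delta(t)$. If $n=0$, then by
Lemma~\ref{lem:annulus}, with $O(s^2)$ exceptions, the radius of $\Delta(t)$
is within a factor $p^{1/s}$ of $\rho_1$ or $\rho_2$. So there is a list of at
most $3s$ discs $\Delta(b,\rho)$, with $b\in S$ and $\rho\in p^{\Q}$, having
the following property. For all but $O(s^3)$ points $t\in\cT$, the disc
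$\Delta(t)$ contains or is contained in a disc of the list, and the two radii
are within a factor $p^{1/s}$.

Fix a disc of the list and any finite set of points $t$ attached to it in
this way. By an affine change of coordinate over $\Qpb$, we may take $b=0$
and $\rho=1$. Then for all $a\in S$,
$$
|t-a|\ge p^{-1/s}\max(1,|t|)\max(1,|a|).
$$
This is clear if $\Delta(t)\subseteq\Delta(0,1)$. Otherwise
$1<|t|\le p^{1/s}$ and $|t-a|=\max(|t|,|a|)$, which again gives the
inequality. Choose an integral $b'\in\Qpb$ whose residue class contains no
point of $S$ and none of our points $t$. The map $z\mapsto1/(z-b')$ sends $S$
to points $a_i\in\fo$, and by the last inequality it sends our points $t$
into the corresponding set $V_0$. By Proposition~\ref{prop:local}, there are
$O(s^3)$ of them. Summing over the list gives $\#\cT\ll s^4$. \qed

\subsection{Proof of Theorem~\ref{thm:poly}}
\label{sec:poly}

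In this section $|\cdot|$ is the complex absolute value. Let $S$ consist of
$\infty$ and the zeros of $fg$, and put $s=\#S=r+1$ and $n=s-2$. For
$\alpha,\beta\in\C^*$ let $u=f/\alpha$ and $v=g/\beta$. We show that the set
$Z=\{z:|u(z)|=|v(z)|=1\}$ satisfies
\begin{equation}
\label{eq:Z}
\#Z\le6n^2+10n+4.
\end{equation}
When $\alpha\beta=0$, the system $f=\alpha$, $g=\beta$ has at most $r$
solutions. Since $6n^2+11n+4\le6r^2$, the theorem then follows from
Lemma~\ref{lem:mult}.

Two polynomial lemniscates have infinitely many common points only if the
polynomials are, up to constants, powers of one
polynomial~\cite[Section~2.4]{OP}. So $Z$ is finite. Put
$$
\lambda=\frac{dv/v}{du/u},\qquad\kappa=\frac{du/u}{d\lambda}.
$$
The function $\lambda$ is nonconstant, as one sees from the residues, and
$\deg\lambda\le n$. The zeros of $\kappa$ come from zeros of $du/u$ and poles
of $d\lambda$, so $\deg\kappa\le3n$.

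Remove from the curve $|u|=1$ the points of $S$ and the zeros of $du/u$. A
zero of order $e$ is an end of $2(e+1)$ half-arcs. So what remains consists
of smooth closed curves and at most $2n+s$ smooth arcs, and at most $n$
points of $Z$ have been removed. Between consecutive points of $Z$, the real
analytic function $\log|v|$ has a strict local extremum along the curve.
Hence
$$
\#Z\le N_1+3n+s,
$$
where $N_1$ is the number of extrema so chosen. They persist on the curve
$|u|=c$ for all $c$ close to $1$, and $\lambda$ is real at each of them.

Next remove from $\lambda^{-1}(\R)$ the points of $S$ and the critical points
of $\lambda$. What remains is a union of arcs parametrised by $\lambda$.
Their number is at most the sum of the local degrees of $\lambda$ at its
poles, at its critical points and at the remaining points of $S$. By the
Riemann--Hurwitz formula this is at most $n+4n+s$. Choose $c$ so that $|u|$
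is not identically $c$ on any arc. Along an arc we have
$d\log|u|/d\lambda=\operatorname{Re}\kappa$. Rolle's theorem gives
$$
N_1\le N_2+5n+s,
$$
where $N_2$ is the number of isolated zeros of $\operatorname{Re}\kappa$ on
the arcs. For such a zero $z$, the pair $(z,\bar z)$ solves
$$
\lambda(z)=\bar\lambda(w),\qquad\kappa(z)+\bar\kappa(w)=0.
$$
It is an isolated solution: near it the first curve is smooth and
parametrised by $\lambda$, and the second equation does not hold identically
on it. The two equations have bidegrees at most $(n,n)$ and $(3n,3n)$, so
$N_2\le6n^2$ by B\'ezout's theorem. Thus $\#Z\le6n^2+8n+2s$, which
is~\eqref{eq:Z}. \qed

\subsection{Proof of Theorem~\ref{thm:int}}
\label{sec:int}

Here a small prime with suitable reduction is available, and we use a lift
of Frobenius, in the spirit of~\cite{Bui,Col}. We may assume that
$\cT=\cT(f,g)$ is nonempty, and by Lemma~\ref{lem:mult} it suffices to bound
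$\#\cT$. Put $K=\log(|c|d)$.

For $t\in\cT$ let $n(t)$ be the order of $(f(t),g(t))$. The set $\cT$ is
stable under Galois conjugation, so $\varphi(n(t))\le\#\cT\le24d^2$ by
Theorem~\ref{thm:poly}. Hence the sum of $\log p$ over the primes dividing
$n(t)cd_f$ is $O(K)$. By Chebyshev's estimate and averaging, there is an odd
prime $p\ll K$ such that $p\nmid n(t)cd_f$ for at least half of the points
$t\in\cT$. Let $\cT'$ be the set of these points. From now on we work in
$\C_p$, with $|p|=1/p$, and bars denote reduction. The points of $\cT'$ are
integral, and $Q=ff'g$ has nonzero reduction.

On the points of $\cT'$ in one residue class, $f$ takes a single value,
because roots of unity of order prime to $p$ have distinct reductions. So a
class at which $\bar f'$ vanishes to order $e\ge1$ contains at most $e+1$
points of $\cT'$. These classes contribute at most $2d$ points. The other
points lie in $U_0=\{|z|\le1,\ |Q(z)|=1\}$.

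Put $\eta=1/(100p)$ and $U=\{|z|\le p^{\eta/d},\ |Q(z)|\ge p^{-\eta}\}$. For
$h\in\{f,f',g\}$ and $z\in U$ we have
$$
|h(z)^p|\ge p^{-0.03},\qquad|h(z^p)-h(z)^p|\le p^{-0.99},
$$
and the Taylor coefficients of $h$ at $z^p$ are bounded by $p^{0.01}$.
Hensel's lemma gives $\phi\in\cO(U)$ with $f(\phi)=f^p$ and
$|\phi(z)-z^p|\le p^{-0.96}$. Then $|h(\phi(z))-h(z)^p|\le p^{-0.95}$, so
$$
\ell=\log\bigl(g(\phi)/g^p\bigr)
$$
is analytic on $U$. Let $\sigma\in\mathrm{Gal}(\Qpb/\Q_p)$ lift the
Frobenius, and let $t\in\cT'\cap U_0$. Both $\sigma t$ and $\phi(t)$ solve
$f(w)=f(t)^p$ in the residue class of $t^p$, where $\bar f'\ne0$. So they
are equal. As $g(\sigma t)=g(t)^p$, we get $\ell(t)=0$.

The function $\lambda=fg'/(f'g)$ is nonconstant, and
$\ell'=p(\lambda\circ\phi-\lambda)f'/f$. Choose $a\in\Z_p$ so that
$fg'-af'g=p^kh_0$ with $h_0\in\Z_p[z]$ and $k$ as large as possible. Then
$\lambda_0=h_0/(f'g)$ has nonconstant reduction in $\F_p(z)$. The function
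$\ell_0=p^{-k-1}\ell$ satisfies
$$
\ell_0'=(\lambda_0\circ\phi-\lambda_0)f'/f.
$$
This is bounded by $p$ on $U$, and on $U_0$ it has the nonzero reduction
$(\bar\lambda_0^p-\bar\lambda_0)\bar f'/\bar f$. In particular,
$M=\max_{U_0}|\ell_0|\ge1$. Divide $\ell_0$ by a constant of absolute value
$M$ and reduce. We obtain a nonzero rational function whose poles lie among
$\infty$ and the roots of $\bar Q$. Its degree bounds the number of zeros of
$\ell$ in $U_0$.

Let $\bar b$ be a root of $\bar Q$ of multiplicity $e$, and let $b$ be an
unramified lift of it. By the Newton polygon, the roots of $Q$ in this
residue class lie in $\Delta(b,p^{-1/e})$. So $U$ contains the annulus
$p^{-\eta/e}\le|z-b|<1$. If the reduction has a pole of order $j$ at
$\bar b$, then the coefficient of $(z-b)^{-j}$ in $\ell_0$ has absolute value
$M$. The bound for $\ell_0'$ now gives $p^{j\eta/e}\le p^2j$, and therefore
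$j\ll pe\log d$. The same argument applies at $\infty$, with $e=d$ and the
annulus $1<|z|\le p^{\eta/d}$. This annulus lies in $U$, because the
nonintegral roots of $Q$ have absolute value at least $p^{1/d}$. Summing over
the poles, we obtain $\#\cT\ll pd\log d\ll Kd\log d$. \qed

\subsection{Proofs of Corollaries~\ref{cor:units} and~\ref{cor:multi}}

For Part~{\bf i} of Corollary~\ref{cor:units}, take
$u=\prod f_i^{n_i}/\prod\varphi_i^{\nu_i}$ and
$v=\prod g_i^{m_i}/\prod\psi_i^{\mu_i}$. These functions are multiplicatively
independent, and $s(u,v)\le2r$. The two differences are the numerators of
$u-1$ and $v-1$, so Theorem~\ref{thm:main} applies.

For Part~{\bf ii}, the system $u=\alpha$, $v=\beta$ has at most $s(u,v)$
solutions if $\alpha\beta=0$. Otherwise its solutions lie in
$\cT(u/\alpha,v/\beta)$. Now use Theorem~\ref{thm:main} and
Lemma~\ref{lem:mult}.

For Corollary~\ref{cor:multi}, restrict to a general line in $\C^\ell$. The
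distinct irreducible factors of $FG$ restrict to pairwise coprime squarefree
polynomials of the same degrees. So the restrictions $f,g$ of $F,G$ are
independent modulo constants, and $fg$ has $r$ distinct zeros. The
restriction of $\gcd(h_1(F),h_2(G))$ keeps its degree and divides both
$h_1(f)$ and $h_2(g)$. It remains to apply Theorem~\ref{thm:poly}. \qed

\section{Final Comments and Questions}

\subsection{The true order of growth}

In view of~\eqref{eq:example} and Theorem~\ref{thm:int}, we expect a positive
answer to the following question, which we have not been able to settle.

\begin{question}
Is $\#\cT(u,v)\ll s(u,v)$ for all multiplicatively independent
$u,v\in\C(T)^*$?
\end{question}

Our proof loses one factor $s$ by treating the discs of the list separately.
It loses a further factor $s^2$ through the size of $\Sigma$, which comes
from the denominators introduced by integration in Lemma~\ref{lem:approx}.

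\subsection{Further uniformity}

Corollary~\ref{cor:units} bounds each of the greatest common divisors
in~\cite[Theorem~1.3]{Ost}. It does not bound their least common multiple as
all the exponents vary independently. That would amount to a quantitative
form of Maurin's theorem for the subgroups involved.

The estimate of~\cite{CZ} holds on every curve, whereas
Lemma~\ref{lem:approx} uses the tree of discs of the projective line.

\begin{question}
Does Theorem~\ref{thm:main} extend to curves of genus $g$, with a bound
polynomial in $g+s$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AR} N. Ailon and Z. Rudnick, \emph{Torsion points on curves and
common divisors of $a^k-1$ and $b^k-1$}, Acta Arith. \textbf{113} (2004),
31--38.

\bibitem{BS} F. Beukers and C. J. Smyth, \emph{Cyclotomic points on curves},
Number Theory for the Millennium I, A K Peters, 2002, 67--85.

\bibitem{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic
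Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018), 219--397.

\bibitem{BMZ} E. Bombieri, D. Masser and U. Zannier, \emph{On unlikely
intersections of complex varieties with tori}, Acta Arith. \textbf{133}
(2008), 309--323.

\bibitem{BCZ} Y. Bugeaud, P. Corvaja and U. Zannier, \emph{An upper bound for
the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. \textbf{243} (2003), 79--84.

\bibitem{Bui} A. Buium, \emph{Geometry of $p$-jets}, Duke Math. J.
\textbf{82} (1996), 349--367.

\bibitem{Col} R. F. Coleman, \emph{Ramified torsion points on curves}, Duke
Math. J. \textbf{54} (1987), 615--640.

\bibitem{CZ} P. Corvaja and U. Zannier, \emph{Some cases of Vojta's
conjecture on integral points over function fields}, J. Algebraic Geom.
\textbf{17} (2008), 295--333.

\bibitem{DP} N. Dogra and S. Pandit, \emph{A Buium--Coleman bound for the
Zilber--Pink conjecture for curves inside abelian varieties}, preprint, 2026,
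arXiv:2608.24474.

\bibitem{DZ} P. Dolce and F. Zucconi, \emph{Uniform bounds for singularities
of curves in abelian varieties}, preprint, 2026, arXiv:2612.13526.

\bibitem{Fon} J.-M. Fontaine, \emph{Le corps des p\'eriodes $p$-adiques},
Ast\'erisque \textbf{223} (1994), 59--111.

\bibitem{FvdP} J. Fresnel and M. van der Put, \emph{Rigid Analytic Geometry
and Its Applications}, Birkh\"auser, 2004.

\bibitem{GNS} A. Gabrielov, D. Novikov and B. Shapiro, \emph{Mystery of point
charges}, Proc. London Math. Soc. \textbf{95} (2007), 443--472.

\bibitem{KRZ} E. Katz, J. Rabinoff and D. Zureick-Brown, \emph{Uniform bounds
for the number of rational points on curves of small Mordell--Weil rank},
Duke Math. J. \textbf{165} (2016), 3189--3240.

\bibitem{Kho} A. G. Khovanskii, \emph{Fewnomials}, Transl. Math. Monogr.
\textbf{88}, Amer. Math. Soc., 1991.

\bibitem{Mau} G. Maurin, \emph{Courbes alg\'ebriques et \'equations
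multiplicatives}, Math. Ann. \textbf{341} (2008), 789--824.

\bibitem{OP} S. Orevkov and F. Pakovich, \emph{On intersection of lemniscates
of rational functions}, arXiv:2309.04983.

\bibitem{Ost} A. Ostafe, \emph{On some extensions of the Ailon--Rudnick
theorem}, Monatsh. Math. \textbf{181} (2016), 451--471. Statements are quoted
from arXiv:1505.03957.

\bibitem{PS} F. Pakovich and I. E. Shparlinski, \emph{Level curves of
rational functions and unimodular points on rational curves}, Proc. Amer.
Math. Soc. \textbf{148} (2020), 1829--1833.

\bibitem{Sto} M. Stoll, \emph{Uniform bounds for the number of rational
points on hyperelliptic curves of small Mordell--Weil rank}, J. Eur. Math.
Soc. \textbf{21} (2019), 923--956.

\end{thebibliography}

\end{document}
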